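\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dgDer}{\operatorname{dgDer}}
\newcommand{\dgPer}{\operatorname{dgPer}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Lo}{\otimes^{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
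\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DZ}{\mathbb{Z}}
\newcommand{\blockend}{\hfill$\Diamond$}

\begin{document}

\title[Perfect Derived Categories over a Noetherian Ring]{Bounded t-Structures on Perfect Derived Categories of DG Algebras over a Noetherian Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schn\"urer constructed a bounded t-structure on the perfect derived category of a positively graded dg algebra whose degree zero part is a semisimple dg subalgebra. We prove a version over a commutative noetherian ring, in which positivity and semisimplicity are required only of the cohomology of the derived fibres. A bounded t-structure then exists if and only if the base is regular wherever the fibre is non-zero. Next we consider positively graded dg algebras whose degree zero part is a central noetherian dg subalgebra. If such an algebra is graded-commutative or has differential zero, we show that the sufficient condition of Burklund and Levy is necessary for the existence of any bounded t-structure. When that condition holds, we determine all bounded t-structures.
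\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a differential graded (dg) algebra $A$, write $\dgDer(A)$ for the derived category of right dg modules and $\dgPer(A)$ for the thick subcategory generated by $A$. Schn\"urer \cite{Sch} considered the conditions
\begin{enumerate}[label=(P\arabic*)]
\item $A^i=0$ for $i<0$;
\item $A^0$ is a semisimple ring;
\item $d(A^0)=0$.
\end{enumerate}
He proved that under them $\dgPer(A)$ has a bounded t-structure, and that the objects of its heart are the finite iterated extensions of direct summands of $A$. Keller and Nicol\'as \cite{KN} replaced (P1)--(P3) by conditions on the cohomology of $A$. The most general extension we know is due to Burklund and Levy \cite[Thm.~1.1, Prop.~3.9]{BL}. They obtain a bounded t-structure if $H^i(A)=0$ for $i<0$, the ring $H^0(A)$ is right regular coherent, and
\begin{equation}\label{eq:BL}
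H^i\bigl(N\Lo_{H^0(A)}\tau^{\geq1}A\bigr)=0\quad\text{for all $i\leq0$ and all right $H^0(A)$-modules $N$.}
\end{equation}

We prove an existence theorem that does not require \eqref{eq:BL}. We also show that, for the two main families of algebras satisfying (P1) and (P3), condition \eqref{eq:BL} is exactly what a bounded t-structure needs once $A^0$ is central and noetherian.

\subsection*{Semisimple fibres}

Let $R$ be a commutative noetherian ring and $A$ a dg $R$-algebra. The \emph{fibre} of $A$ at a prime $\fp$ with residue field $\kappa(\fp)$ is the dg algebra $A(\fp)=\kappa(\fp)\Lo_RA$. Consider the following conditions, for all primes $\fp$:
\begin{enumerate}[label=(F\arabic*)]
\item $H^i(A(\fp))=0$ for $i<0$;
\item $H^0(A(\fp))$ is a semisimple ring (possibly zero).
\end{enumerate}
We impose no finiteness condition on the cohomology of $A$ or on the Krull dimension of $R$.

\begin{theorem}[{cf.\ Theorem \ref{t:t-structure} and Proposition \ref{p:heart}}]\label{t:A}
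Assume \textup{(F1)} and \textup{(F2)}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\dgPer(A)$ admits a bounded t-structure if and only if $R_\fp$ is regular for every $\fp$ such that $A(\fp)$ is not acyclic.
\item In that case there is a bounded t-structure whose half $\dgPer^{\geq0}$ consists of the objects without cohomology in negative degrees.
\item Its heart is noetherian and contains all $R/\fp\Lo_RA$. Every object of the heart has a finite filtration whose subquotients are subobjects of these.
\end{enumerate}
\end{theorem}

If $R$ is a finite product of fields, this gives Schn\"urer's t-structure and his description of the heart. If $H^0(A)=R$, condition \eqref{eq:BL} amounts to the special case in which every $H^0(A(\fp))$ equals $\kappa(\fp)$. Theorem \ref{t:A} allows these rings to jump with $\fp$, and this gives new cases already over a discrete valuation ring (Example \ref{ex:jump}). It does not subsume \cite{BL} when $H^0(A)$ is noncommutative or merely coherent.

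\subsection*{Positively graded dg algebras}

Now keep (P1) and (P3), and replace (P2) by
\begin{enumerate}[label=(P2$'$)]
\item $R=A^0$ is noetherian and central in $A$.
\end{enumerate}
Put $A^+=\bigoplus_{i>0}A^i$, and let $G=(?\Lo_AR)$ be extension of scalars along $A\to A/A^+=R$. We use two auxiliary conditions.
\begin{itemize}
\item[(C)] $ab=(-1)^{|a||b|}ba$ for all homogeneous $a,b$ with $|a|+|b|\leq\dim R$.
\item[(W)] $A$ has a second algebra grading $A=\bigoplus_{w\geq0}A_w$ by subcomplexes, with $A_0=A^0$.
\end{itemize}
Condition (C) holds if $A$ is graded-commutative, and it is automatic if $\dim R\leq1$. Condition (W) holds if $d=0$.

\begin{theorem}[{cf.\ Chapter \ref{s:necessity}}]\label{t:B}
Let $A$ satisfy \textup{(P1)}, \textup{(P2$'$)} and \textup{(P3)}, and consider these statements.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R$ is regular, and $H^i(N\Lo_RA^+)=0$ for all $i\leq0$ and all $R$-modules $N$.
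\item The objects $X$ with $H^{>0}(GX)=0$ and those with $H^{<0}(GX)=0$ form a bounded t-structure on $\dgPer(A)$.
\item $\dgPer(A)$ admits some bounded t-structure.
\end{enumerate}
Then \textup{(a)} and \textup{(b)} are equivalent, and \textup{(c)} implies that $R$ is regular. If $A$ satisfies \textup{(C)} or \textup{(W)}, all three statements are equivalent.
\end{theorem}

The pair in (b) is the one defined in \cite{Sch}, and (a)$\Rightarrow$(b) also follows from \cite{BL}. The main point is (c)$\Rightarrow$(a), where nothing is assumed about the t-structure. For $d=0$ the result reads:
\begin{quote}
\emph{$\dgPer(A)$ has a bounded t-structure if and only if $A^0$ is regular and $A^i$ has flat dimension at most $i-1$ over $A^0$ for every $i\geq1$.}
\end{quote}
Examples \ref{ex:jump} and \ref{ex:central} show that $A^0$ cannot be replaced by $H^0(A)$ here, and that ``central'' cannot be weakened to ``commutative''. We have not been able to decide whether (c) implies (a) when neither (C) nor (W) holds.

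\subsection*{All bounded t-structures}

\begin{theorem}[{cf.\ Chapter \ref{s:classification}}]\label{t:C}
Let $A$ satisfy \textup{(P1)}, \textup{(P2$'$)}, \textup{(P3)} and statement \textup{(a)} of Theorem \ref{t:B}. Then taking preimages under $G$ is a bijection from the bounded t-structures on $\dgPer(R)$ to those on $\dgPer(A)$.
\end{theorem}

If $\dim R<\infty$, the bounded t-structures on $\dgPer(A)$ are therefore classified by perversity functions on $\Spec R$ (Remark \ref{r:perversity}).

\subsection*{Related work}

For $A=R$ of finite Krull dimension, the necessity of regularity is Smith's theorem \cite{Smi}. It is the affine case of a conjecture of Antieau, Gepner and Heller \cite{AGH}, proved by Neeman \cite{Nee} and generalized in \cite{BCMPZ}. Burklund and Levy observe that their hypotheses are exactly those needed for their d\'evissage argument in K-theory. That observation does not rule out other t-structures.

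As in \cite{BL}, we construct our t-structure on $\dgDer(A)$ and then show that it restricts. Our obstruction adapts Lenzing's theorem that nilpotent endomorphisms have trace zero over a ring of finite global dimension \cite{Len}. For non-positive dg algebras, Fushimi \cite{Fus} has shown that silting theory over a complete local base is controlled by the derived closed fibre; we do not use his results.

\subsection*{Overview}

Chapters \ref{s:prelim} and \ref{s:dg} collect facts about complexes and dg modules, and give a short proof that a bounded t-structure forces regularity. Theorem \ref{t:A} is proved in Chapters \ref{s:t-structure} and \ref{s:heart}, and Theorem \ref{t:C} in Chapter \ref{s:classification}. Chapter \ref{s:traces} develops the trace obstruction, which yields Theorem \ref{t:B} in Chapter \ref{s:necessity}.

\section{Preliminaries}\label{s:prelim}

Throughout, $R$ is a commutative noetherian ring. It is called regular if all its local rings are. For a complex $W$ put $\inf W=\inf\{i\mid H^i(W)\neq0\}$.

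\begin{lemma}\label{l:fibres}
Let $Z\subset\Spec R$ be closed, $W\in\dgDer(R)$ and $n\in\DZ$. If $\inf(\kappa(\fp)\Lo_RW)\geq n$ for all $\fp\in Z$, then $\inf(N\Lo_RW)\geq n$ for every $R$-module $N$ with support in $Z$.
\end{lemma}

\begin{proof}
The modules for which the conclusion holds are closed under extensions and filtered colimits. So it suffices to treat $N=R/\fp$ with $\fp\in Z$. By noetherian induction we may assume the conclusion for $R/(\fp+rR)$ whenever $r\notin\fp$. Each such $r$ then acts injectively on $H^i(R/\fp\Lo_RW)$ for $i\leq n$. Hence this module embeds in its localization $H^i(\kappa(\fp)\Lo_RW)$, which vanishes for $i<n$.
\end{proof}

The next lemma is a form of the Auslander--Buchsbaum formula, cf.\ \cite{FI}.

\begin{lemma}\label{l:depth}
If $R$ is regular and $W\in\dgDer(R)$ has bounded below cohomology, then
\[
\inf W=\inf_{\fp}\bigl(\hgt\fp+\inf(\kappa(\fp)\Lo_RW)\bigr).
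\]
\end{lemma}

\begin{proof}
Self-duality of the Koszul complex gives
\[
(\kappa(\fp)\Lo_RW)[-\hgt\fp]\cong\RHom_{R_\fp}(\kappa(\fp),W_\fp).
\]
The right hand side has no cohomology below degree $\inf W$. It has cohomology in that degree if $\fp$ is associated to the lowest non-zero cohomology module of $W$.
\end{proof}

\section{Differential Graded Modules}\label{s:dg}

We refer to \cite{Kel} for dg modules and to \cite{BBD} for t-structures. The perfect dg modules are the compact objects of $\dgDer(A)$. The symbol $H^i$ always means ordinary cohomology; the cohomology functors of a t-structure are written $\cH^i$. For a dg $R$-algebra $A$ we have
\begin{equation}\label{eq:adj}
\Hom_{\dgDer(A)}(N\Lo_RX,Y)=\Hom_{\dgDer(R)}(N,\RHom_A(X,Y)).
\end{equation}
Derived base changes of $A$ are computed with a quasi-isomorphic dg $R$-algebra that is homotopically flat over $R$.

Let $\cS$ be a set of perfect dg modules. The smallest strict full subcategory of $\dgDer(A)$ that contains $\cS$ and is closed under $[1]$, extensions and coproducts is the half $\dgDer^{\leq0}$ of a t-structure \cite[Thm.~A.1]{AJS03}. We call it the t-structure \emph{generated} by $\cS$. An object $Y$ lies in $\dgDer^{\geq1}$ if and only if $\Hom(S[i],Y)=0$ for all $S\in\cS$ and $i\geq0$. In particular both halves are closed under coproducts. If $\cS$ is the half $\dgPer^{\leq0}$ of a t-structure on $\dgPer(A)$, the generated t-structure extends the given one.

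\begin{lemma}\label{l:nilpotent}
Let $J$ be a nilpotent dg ideal of a dg ring $C$, and let $P\in\dgDer(C)$. If $P\Lo_CC/J$ is perfect over $C/J$, then $P$ is perfect.
\end{lemma}

\begin{proof}
For a dg $C/J$-module $W$ we have $\RHom_C(P,W)=\RHom_{C/J}(P\Lo_CC/J,W)$. So the functors $Y\mapsto\RHom_C(P,Y\Lo_CJ^i/J^{i+1})$ commute with coproducts. By descending induction on $i$, so do the functors $Y\mapsto\RHom_C(P,Y\Lo_CJ^i)$. The case $i=0$ says that $P$ is compact.
\end{proof}

\begin{lemma}\label{l:localize}
Let $A$ be a dg $R$-algebra and $\fp$ a prime. If $\dgPer(A)$ admits a bounded t-structure, so does $\dgPer(A_\fp)$.
\end{lemma}

\begin{proof}
For perfect $X,Y$ we have $\Hom(X_\fp,Y_\fp)=\Hom(X,Y)_\fp$. Hence the objects isomorphic to some $X_\fp$ form a full triangulated subcategory $\cT$ of $\dgPer(A_\fp)$, and the localizations of the two halves form a bounded t-structure on $\cT$. A triangulated category with a bounded t-structure is idempotent complete \cite{LC}. Since $A_\fp\in\cT$, we get $\cT=\dgPer(A_\fp)$.
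\end{proof}

\begin{proposition}\label{p:regular}
Let $(R,\fm,k)$ be local and let $A$ be a dg $R$-algebra such that $\dgPer(A)$ admits a bounded t-structure. Suppose there is a left dg $A$-module $M$ such that the cohomology of $k\Lo_RM$ is non-zero and bounded below. Then $R$ is regular.
\end{proposition}

\begin{proof}
Put $\Phi=(?\Lo_AM)\colon\dgDer(A)\to\dgDer(R)$. Let $K$ be the Koszul complex on a minimal set of generators of $\fm$, and let $X=K\otimes_RA$. Then $\Phi X\neq0$, because $k\Lo_R\Phi X$ is a non-empty sum of shifts of $k\Lo_RM$. Since the t-structure is bounded, some $N=\cH^i(X)$ has $\Phi N\neq0$.

The elements of $\fm$ act as zero on $K$ in $\dgDer(R)$, hence on $X$, hence on $N$. As $N$ lies in the heart, $\RHom_A(N,N)$ has no cohomology in negative degrees. So the morphism $R\to\RHom_A(N,N)$ given by $\id_N$ factors through $\End(N)$, and then through $k$. By \eqref{eq:adj}, $N$ is a direct summand of $k\Lo_RN$.

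It follows that $\Phi N$ is a non-zero summand of $k\Lo_R\Phi N$, which is a direct sum of shifts of $k$. Choose a non-zero class in some $H^j(\Phi N)$. There are morphisms $k[-j]\to\Phi N\to k[-j]$ of which the first hits this class and the second does not kill it. So $k[-j]$ is a summand of $\Phi N$, and $(k\Lo_Rk)[-j]$ is a summand of $k\Lo_R\Phi N$. The latter lies in the thick subcategory generated by $k\Lo_RM$, so its cohomology is bounded below. Therefore $\Tor_n^R(k,k)=0$ for $n\gg0$, and $R$ is regular.
\end{proof}

\section{t-Structure}\label{s:t-structure}

In this chapter and the next, $A$ is a dg $R$-algebra satisfying (F1) and (F2), and $F=(?\Lo_RA)$. We give $\dgDer(A)$ the t-structure generated by $A$. Thus $\dgDer^{\geq0}$ consists of the $Y$ with $\inf Y\geq0$. Let $\cM$ be the heart.

The functor $H^0\colon\cM\to\Mod(R)$ is left exact and commutes with coproducts. It kills no non-zero object, since $H^0(V)=0$ implies $V\in\dgDer^{\geq1}$. For an $R$-module $N$ we have $FN\in\dgDer^{\leq0}$ by \eqref{eq:adj}, and $FN\in\dgDer^{\geq0}$ by (F1) and Lemma \ref{l:fibres}. So $F$ restricts to an exact functor $\Mod(R)\to\cM$, and
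\begin{equation}\label{eq:heart-adj}
\Hom_\cM(FN,V)=\Hom_R(N,H^0(V)).
\end{equation}

The following lemma says that $F(R/\fp)$ is semisimple up to objects of smaller support.

\begin{lemma}\label{l:complement}
Let $\fp$ be a prime and $U$ a subobject of $S=F(R/\fp)$ in $\cM$. There are a subobject $U'\subset S$ and an element $r\in R\setminus\fp$ such that $U\cap U'=0$ and $rS\subset U\oplus U'$.
\end{lemma}

\begin{proof}
Every subobject $V$ of $S$ is killed by $\fp$, so $\Hom(S,V)=H^0(V)$ by \eqref{eq:heart-adj}. In particular $\Hom(S,V)\neq0$ if $V\neq0$.

Let $E=\End(S)$. We may take $A$ homotopically flat, so that $S=A/\fp A$ is a dg algebra. Left multiplication is then a ring isomorphism $H^0(S)\to E$, because it is inverse to the bijection just described. Hence $E_\fp\cong H^0(A(\fp))$ is semisimple. Since $F$ is exact, elements of $R\setminus\fp$ act injectively on $S$, and so $E\subset E_\fp$.

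Now $I=\Hom(S,U)$ is a right ideal of $E$, so $I_\fp=eE_\fp$ for an idempotent $e$. Write $e=f/r$ with $f\in I$ and $r\notin\fp$. Then $fg=rg$ for all $g\in I$; in particular $f(r-f)=0$. Put $U'=\ker f$. The image of $f$ lies in $U$ and that of $r-f$ lies in $U'$, so $rS\subset U+U'$. Any $g\colon S\to U\cap U'$ satisfies $rg=fg=0$, so $g=0$. Therefore $U\cap U'=0$.
\end{proof}

\begin{lemma}\label{l:perfect}
Assume that $A(\fp)$ is acyclic whenever $R_\fp$ is not regular. Then $FN$ is perfect for every finitely generated $R$-module $N$.
\end{lemma}

\begin{proof}
The sets of primes at which $N$ has projective dimension at most $n$ are open and increase with $n$, so they stabilize. Let $Z$ be the complement of their union. Then $A(\fp)$ is acyclic for $\fp\in Z$. By Lemma \ref{l:fibres}, $F$ kills all modules with support in $Z$.

Replacing $N$ by a syzygy, we may assume that $N$ is locally free outside $Z$. Choose an exact sequence $0\to N'\to R^a\to N\to0$, and let $r_1,\dots,r_s$ generate the annihilator of its extension class. Their common zero set lies in $Z$. If $K$ is the Koszul complex on the $r_j$, we therefore have $K\otimes_RFN\cong F(K\otimes_RN)=0$.

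Each $r_j\cdot\id_N$ factors through $R^a$. So $r_j$ acts as zero on $FN$ in the Verdier quotient $\dgDer(A)/\dgPer(A)$. In this quotient the iterated cone $K\otimes_RFN$ is thus a non-empty sum of shifts of $FN$. Hence $FN$ vanishes in the quotient, which means that it is perfect.
\end{proof}

Let $\cN\subset\cM$ be the full subcategory of objects all of whose subobjects are perfect. It is a Serre subcategory, since short exact sequences in $\cM$ give distinguished triangles.

\begin{theorem}\label{t:t-structure}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R_\fp$ is regular for every $\fp$ such that $A(\fp)$ is not acyclic.
\item The t-structure generated by $A$ restricts to a bounded t-structure on $\dgPer(A)$, whose heart is $\cN$ and contains all $F(R/\fp)$.
\item $\dgPer(A)$ admits a bounded t-structure.
\end{enumerate}
\end{theorem}

\begin{proof}
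Clearly (ii) implies (iii). To see that (iii) implies (i), use Lemma \ref{l:localize} and apply Proposition \ref{p:regular} over $R_\fp$ with $M=A_\fp$.

Assume (i). We show by noetherian induction that $S=F(R/\fp)$ lies in $\cN$ for every prime $\fp$. Suppose this is known for all primes strictly containing $\fp$. Given a subobject $U\subset S$, choose $U'$ and $r$ as in Lemma \ref{l:complement}. The object $S/rS=F(R/(\fp+rR))$ lies in $\cN$, by the induction hypothesis and a prime filtration. So its quotient $S/(U\oplus U')$ is perfect. By Lemma \ref{l:perfect}, $S$ is perfect. Hence $U\oplus U'$ is perfect, and so is $U$.

A prime filtration of $R$ now shows that $A\in\cN$. Consider the objects $X\in\dgDer(A)$ that are bounded for the t-structure and have all $\cH^i(X)$ in $\cN$. They form a thick subcategory, because $\cN$ is a Serre subcategory. This subcategory contains $A$ and consists of perfect objects, so it equals $\dgPer(A)$. It is stable under truncation, which proves (ii).
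\end{proof}

\section{Heart}\label{s:heart}

Assume the equivalent conditions of Theorem \ref{t:t-structure}. The next proposition completes the proof of Theorem \ref{t:A}.

\begin{proposition}\label{p:heart}
Every object of $\cN$ is noetherian and has a finite filtration whose subquotients are subobjects of objects $F(R/\fp)$. If $R$ is a finite product of fields, then every object of $\cN$ has finite length, and the simple objects are the indecomposable direct summands of $A$.
\end{proposition}

\begin{proof}
Let $U_1\subset U_2\subset\cdots$ be subobjects of $V\in\cN$. The endomorphism $\id-\mathrm{shift}$ of $\bigoplus U_i$ is injective on $H^0$, so it is a monomorphism in $\cM$. Its cokernel $U$ is therefore the homotopy colimit of the $U_i$. The induced map $U\to V$ is injective on $H^0(U)=\varinjlim H^0(U_i)$, so $U$ is a subobject of $V$. Thus $U$ is compact, and $\id_U$ factors through some $U_i$. Hence the chain stabilizes.

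For the filtration it now suffices to show that each $V\neq0$ in $\cN$ contains a non-zero subobject of some $F(R/\fp)$. Let $\fp$ be an associated prime of $H^0(V)$. By \eqref{eq:heart-adj} there is a morphism $g\colon F(R/\fp)\to V$ with annihilator $\fp$. Apply Lemma \ref{l:complement} to $U=\ker g$. Then $g$ embeds $U'$ in $V$, and $U'\neq0$ because $rg\neq0$.

If $R$ is a finite product of fields, the element $r$ of Lemma \ref{l:complement} acts invertibly on $F(R/\fp)$. So each $F(R/\fp)$ is semisimple and noetherian, and $A$ is the direct sum of these objects. The last assertion follows.
\end{proof}

\begin{examples}
(1) Let $A$ satisfy (P1)--(P3). Decompose $A^0$ according to the characteristics of its simple factors, with idempotents $e_p$. Then $e_pAe_q=0$ for $p\neq q$. So $A$ is a dg algebra over a finite product of prime fields and satisfies (F1) and (F2). We recover the t-structure of \cite{Sch}, with the same simple objects.

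(2) Let $U\subset\Spec R$ be open and $A=\mathrm{R}\Gamma(U,\mathcal O)$, so that $\dgPer(A)$ is the category of perfect complexes on $U$. The fibre at $\fp$ is $\kappa(\fp)$ for $\fp\in U$ and acyclic otherwise. So there is a bounded t-structure if and only if $U$ is regular, in accordance with \cite{Nee}.

(3) Let $R$ be regular, $X$ smooth and projective over $R$, and $M$ an $R$-flat coherent sheaf on $X$ whose restrictions to the fibres are polystable. The fibres of $A=\RHom(M,M)$ are the derived endomorphism algebras of these restrictions, so (F1) and (F2) hold. Hence the thick subcategory generated by $M$ has a bounded t-structure with noetherian heart. The number of stable summands may vary from fibre to fibre.\blockend
\end{examples}

\begin{example}\label{ex:jump}
Let $R$ be a discrete valuation ring with uniformizer $\pi$ and residue field $k$. Consider
\[
A=\begin{pmatrix}R&R\xi\\0&R\end{pmatrix},\qquad|\xi|=1,\qquad d(a)=\pi(\xi a-a\xi)\quad\text{for }a\in A^0.
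\]
The generic fibre has cohomology $\operatorname{Frac}(R)$ in degree zero. The special fibre has differential zero and degree zero part $k\times k$. So $\dgPer(A)$ has a bounded t-structure. On the other hand $H^0(A)=R$ and $H^1(A)=k$, so \eqref{eq:BL} fails. By Theorem \ref{t:B}, the perfect derived category of the cohomology algebra $H(A)$ has no bounded t-structure. Thus the cohomology algebra does not decide whether one exists.\blockend
\end{example}

\section{Classification of Bounded t-Structures}\label{s:classification}

Let $A$ satisfy (P1), (P2$'$), (P3) and statement (a) of Theorem \ref{t:B}. We have $A=R\oplus A^+$ as complexes of $R$-modules, and $GF\cong\id$. Each fibre $A(\fp)$ has no cohomology in negative degrees and has $H^0(A(\fp))=\kappa(\fp)$. So Theorem \ref{t:A} applies to $A$ and to its fibres.

\begin{proposition}\label{p:inf}
For $X,Y\in\dgPer(A)$ we have
\[
\inf\RHom_A(X,Y)=\inf\RHom_R(GX,GY).
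\]
\end{proposition}

\begin{proof}
Both complexes have bounded below cohomology. By Lemma \ref{l:depth} it suffices to compare them after applying $(\kappa(\fp)\Lo_R?)$. Put $k=\kappa(\fp)$ and $B=A(\fp)$, and let $\omega=(?\Lo_Bk)$ be extension of scalars along the augmentation. Since $\RHom$ between perfect modules commutes with base change, we must show that
\[
\inf\RHom_B(X',Y')=\inf\RHom_k(\omega X',\omega Y')
\]
for $X',Y'\in\dgPer(B)$. We may assume both are non-zero.

By Proposition \ref{p:heart}, the heart of $\dgPer(B)$ is a length category whose only simple object is $B$. The functor $\omega$ sends an object of length $\ell$ to $k^\ell$. So $\omega$ is t-exact, and $H^i(\omega X')=0$ if and only if $\cH^i(X')=0$; likewise for $Y'$.

Let $b$ be maximal with $\cH^b(X')\neq0$ and $a$ minimal with $\cH^a(Y')\neq0$. Then $\Hom(X',Y'[i])$ vanishes for $i<a-b$. For $i=a-b$ it equals $\Hom(\cH^b(X'),\cH^a(Y'))$, which is non-zero because there is only one simple object. Hence both sides equal $a-b$.
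\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Let $t=(\cT^{\leq0},\cT^{\geq0})$ be a bounded t-structure on $\dgPer(A)$. An object $X$ lies in $\cT^{\leq0}$ if and only if $\inf\RHom_A(X,Y)\geq0$ for all $Y\in\cT^{\geq0}$, and dually. By Proposition \ref{p:inf}, membership in either half depends only on $GX$. As $GFGX\cong GX$, an object $X$ lies in a given half if and only if $FGX$ does. In other words $t=G^{-1}(t')$, where $t'=F^{-1}(t)$.

The pair $t'$ is a bounded t-structure on $\dgPer(R)$. Orthogonality holds because $F$ is faithful. A truncation triangle for $N$ is obtained by applying $G$ to that of $FN$. Boundedness is inherited from $t$.

It remains to see that every bounded t-structure $t'$ on $\dgPer(R)$ arises in this way. We use \cite[Thm.~1.3]{BL}. It concerns an exact functor between small idempotent complete stable $\infty$-categories whose source has a bounded t-structure. Suppose that the image generates the target, and that the functor is bijective on $\Hom(N,N'[i])$ for all $N,N'$ in the heart and $i\leq0$. Then the target has a bounded t-structure for which the functor is t-exact.

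For $N,N'$ in the heart of $t'$, the complex $W=\RHom_R(N,N')$ has bounded cohomology and $\inf W\geq0$. We have
\[
\RHom_A(FN,FN')\cong W\oplus(W\Lo_RA^+),
\]
and $\inf(W\Lo_RA^+)\geq1$ by (a). So the cited theorem applies to $F$ and gives a bounded t-structure $t$. Both halves of $t'$ are contained in those of the t-structure $F^{-1}(t)$, so $t'=F^{-1}(t)$.
\end{proof}

\begin{remark}\label{r:perversity}
Let $\dim R<\infty$. By \cite[Thms.~3.11, 6.9]{AJS10} and \cite{Smi}, the bounded t-structures on $\dgPer(R)$ correspond to the functions $p\colon\Spec R\to\DZ$ such that $p(\fp)\leq p(\fq)\leq p(\fp)+1$ whenever $\fp\subsetneq\fq$ with no prime in between. By Theorem \ref{t:C}, the bounded t-structures on $\dgPer(A)$ are thus exactly those with
\[
\cT^{\leq0}=\{X\mid H^i(GX)_\fp=0\text{ for all $\fp$ and all }i>p(\fp)\}
\]
for such a function $p$.\blockend
\end{remark}

\section{Traces}\label{s:traces}

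We begin with a version of Lenzing's argument \cite{Len} for t-structures. It uses only the cyclic invariance of the trace, and not its additivity on triangles.

\begin{lemma}\label{l:lenzing}
Let $\cT$ be a triangulated category with a bounded t-structure, $m\geq0$ an integer and $Q$ an abelian group. Suppose we are given additive maps $\tr\colon\Hom(Y[m],Y)\to Q$ for $Y\in\cT$ such that
\[
\tr(j\circ u)=\tr(u\circ j[m])\qquad\text{for all }u\colon Y[m]\to Y',\quad j\colon Y'\to Y.
\]
Then $\tr(f)=0$ for all $f$ if $m>0$, and for all nilpotent $f$ if $m=0$.
\end{lemma}

\begin{proof}
Let $f\colon Y[m]\to Y$ be as in the statement, with $Y\in\cT^{\geq a}\cap\cT^{\leq b}$. We use induction on $b-a$; if $b<a$, then $Y=0$. Put $N=\cH^b(Y)$ and let $I\subset N$ be the image of $\cH^b(f)$. Form the distinguished triangle
\[
Y'\xrightarrow{\;j\;}Y\longrightarrow(N/I)[-b]\longrightarrow Y'[1].
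\]
Then $Y'\in\cT^{\geq a}\cap\cT^{\leq b}$ and $\cH^b(Y')=I$. A morphism from $Y[m]\in\cT^{\leq b}$ to $(N/I)[-b]$ is determined by its effect on $\cH^b$. Hence $f=j\circ u$ for some $u$, and $f'=u\circ j[m]$ has the same trace as $f$.

If $m>0$, then $I=0$, so $Y'\in\cT^{\leq b-1}$ and the induction hypothesis applies. If $m=0$, then $f'$ is nilpotent, and $\cH^b(f')$ is the restriction of $\cH^b(f)$ to its image $I$. Repeating the construction replaces $N$ by the images of the successive powers of $\cH^b(f)$. After finitely many steps we reach an object of $\cT^{\leq b-1}$, and again the induction hypothesis applies.
\end{proof}

\begin{proposition}\label{p:obstruction}
Let $B\to C$ be a morphism of dg rings with $C$ graded-commutative, and let $J\subset C$ be a nilpotent dg ideal. Let $\cB\subset\dgDer(B)$ be a full triangulated subcategory containing $B$, such that $Y\Lo_BC/J$ is perfect over $C/J$ for all $Y\in\cB$. If $\cB$ admits a bounded t-structure, then $H(B)\to H(C)$ kills all classes of negative degree and all nilpotent classes of degree zero.
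\end{proposition}

\begin{proof}
By Lemma \ref{l:nilpotent}, $(?\Lo_BC)$ maps $\cB$ to $\dgPer(C)$. Since $C$ is graded-commutative, $\dgDer(C)$ is symmetric monoidal and perfect objects $P$ are dualizable. So there are the usual traces $\Hom(P[m],P)\to H^{-m}(C)$, see \cite{DP}. They are additive in the morphism and cyclically invariant, and for $P=C$ the trace is the canonical isomorphism. Pull them back to $\cB$. Now apply Lemma \ref{l:lenzing} to the morphism $B[m]\to B$ given by a class in $H^{-m}(B)$.
\end{proof}

\begin{remark}
Take $B=C$ and $J=0$. We see that a graded-commutative dg ring whose perfect derived category has a bounded t-structure has no cohomology in negative degrees and has reduced $H^0$.\blockend
\end{remark}

\section{Necessity of the Flatness Condition}\label{s:necessity}

Let $A$ satisfy (P1), (P2$'$) and (P3). A bounded t-structure on $\dgPer(A)$ does not obviously induce one on the perfect derived category of a fibre. It does induce one on a larger category, and Proposition \ref{p:obstruction} applies to that category.

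Suppose for the moment that $(R,\fm,k)$ is regular local of dimension $n$. Let $K$ be the Koszul dg algebra on a regular system of parameters, so that $K\to k$ is a quasi-isomorphism. Put
\[
B=K\otimes_RA,\qquad B^{(j)}=K\otimes_RA^{\geq j}.
\]
The $B^{(j)}$ are dg ideals with $B^{(i)}B^{(j)}\subset B^{(i+j)}$ and $B/B^{(1)}=K$. The ideal $B^{(j)}$ is concentrated in degrees $\geq j-n$. In particular, every class in $H^0(B^{(1)})$ is nilpotent in $H^0(B)$. Let $\rho\colon\dgDer(B)\to\dgDer(A)$ be restriction of scalars, and put
\[
\cB=\{Y\in\dgDer(B)\mid\rho Y\text{ is perfect}\}.
\]

\begin{lemma}\label{l:fibre-category}
The category $\cB$ contains $B$, and $Y\Lo_BK$ is perfect over $K$ for all $Y\in\cB$. If $\dgPer(A)$ admits a bounded t-structure, so does $\cB$.
\end{lemma}

\begin{proof}
The dg module $\rho B=K\otimes_RA$ is perfect. Since $K=B\Lo_AR$, the complex of $R$-modules underlying $Y\Lo_BK$ is $G\rho Y$. For $Y\in\cB$ this complex is perfect. So the cohomology of $Y\Lo_BK$ has finite total dimension over $H(K)=k$, and $Y\Lo_BK$ is perfect over $K$.

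Let $(\cT^{\leq0},\cT^{\geq0})$ be a bounded t-structure on $\dgPer(A)$. Give $\dgDer(A)$ the t-structure generated by $\cT^{\leq0}$. Give $\dgDer(B)$ the one generated by the objects $X\Lo_AB$ with $X\in\cT^{\leq0}$.

By adjunction, $\rho$ preserves $\dgDer^{\geq0}$. For $X\in\cT^{\leq0}$, the object $\rho(X\Lo_AB)=K\otimes_RX$ lies in $\cT^{\leq0}$, since $K$ is a finite free complex in degrees $\leq0$. As $\rho$ is exact and commutes with coproducts, it also preserves $\dgDer^{\leq0}$. So $\rho$ commutes with truncation, and $\cB$ is stable under truncation. The resulting t-structure on $\cB$ is bounded because $\rho$ kills no non-zero object.
\end{proof}

\begin{proposition}\label{p:local}
Let $R$ be regular local and let $A$ satisfy \textup{(C)} or \textup{(W)}. If $\dgPer(A)$ admits a bounded t-structure, then $H^i(k\Lo_RA^+)=0$ for $i\leq0$.
\end{proposition}

\begin{proof}
We have $B=K\oplus B^{(1)}$ as complexes, and we must show that $H^i(B^{(1)})=0$ for $i\leq0$.

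\textbf{The case (C).} The dg ring $C=B/B^{(n+1)}$ is graded-commutative, and its ideal $J=B^{(1)}/B^{(n+1)}$ is nilpotent with quotient $K$. By Lemma \ref{l:fibre-category} and Proposition \ref{p:obstruction}, $H^i(B^{(1)})$ maps to zero in $H^i(C)$ for $i\leq0$. But $B^{(n+1)}$ is concentrated in degrees $\geq1$, so $H^i(B)\to H^i(C)$ is injective for $i\leq0$.

\textbf{The case (W).} We call the second grading the weight. Then $A^+$ is the part of positive weight. By adjoining to $R$ free generators of positive weight, choose a weight preserving quasi-isomorphism $\widetilde A\to A$ of dg $R$-algebras with $\widetilde A_0=R$ and $\widetilde A$ homotopically flat. Put $B'=k\otimes_R\widetilde A$. We have weight preserving quasi-isomorphisms
\[
B\longleftarrow K\otimes_R\widetilde A\longrightarrow B'.
\]
Suppose the assertion is false. Let $s\geq1$ be minimal such that $H^i(B'_s)\neq0$ for some $i\leq0$.

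We construct a weight preserving quasi-isomorphism $T\to B'$ from a dg $k$-algebra $T$ which is the tensor algebra on a space $V=\bigoplus_{w\geq1}V_w$. Suppose the subalgebra $T^{<w}$ on the generators of weight $<w$ has been constructed. Let $V_w$ be the cohomology of the cone of $(T^{<w})_w\to B'_w$. Representing cocycles in the cone define the differential on $V_w$ and the map $V_w\to B'_w$, and these make $T_w\to B'_w$ a quasi-isomorphism.

For $w<s$ the space $V_w$ lies in degrees $\geq1$. Indeed, $(T^{<w})_w$ is spanned by products of at least two generators, so by induction it lies in degrees $\geq2$. Also $B'_w$ has no cohomology in degrees $\leq0$. Hence the cone has none either. It follows that $T_w$ lies in degrees $\geq1$ for $0<w<s$, and therefore
\[
\mathfrak a=(T_s)^{\geq2}\oplus\bigoplus_{w\neq0,s}T_w
\]
is a dg ideal of $T$. The quotient is $C=k\oplus J$ with $J=T_s/(T_s)^{\geq2}$ and $J^2=0$. In particular $C$ is graded-commutative. The map $H^i(T_s)\to H^i(C)$ is injective for $i\leq0$.

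Transport $\cB$ to $\dgDer(T)$ along the three quasi-isomorphisms. They are compatible with the projections to weight zero. So by Lemma \ref{l:fibre-category}, the hypotheses of Proposition \ref{p:obstruction} hold for $T\to C$ and $J$. The classes in $H^0(T_s)$ are nilpotent, because they correspond to classes in $H^0(B^{(1)})$. Hence $H^i(T_s)$ maps to zero in $H^i(C)$ for all $i\leq0$. This contradicts the choice of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Assume (a). The standard t-structure on $\dgPer(R)=D^b(\operatorname{mod}R)$ is bounded, and (b) follows by applying Theorem \ref{t:C} to it. Clearly (b) implies (c).

Assume (c). By Lemma \ref{l:localize}, each $\dgPer(A_\fp)$ admits a bounded t-structure. Proposition \ref{p:regular}, applied with $M=R_\fp$, shows that $R$ is regular. Conditions (C) and (W) pass to $A_\fp$. If one of them holds, Proposition \ref{p:local} gives $\inf(\kappa(\fp)\Lo_RA^+)\geq1$ for all $\fp$, and Lemma \ref{l:fibres} gives (a).

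Finally assume (b), without (C) or (W). We know that $R$ is regular. Let $N$ be a finitely generated $R$-module. Since $GF\cong\id$, both $A$ and $FN$ lie in the heart. On the heart, $G$ is an exact functor to $\Mod(R)$. An object killed by $G$ lies in all shifts of both halves and hence vanishes, so $G$ is faithful on the heart. Therefore $H^i(FN)=\Hom(A,FN[i])$ vanishes for $i<0$, and the projection $H^0(FN)\to N$ is injective. As $FN=N\oplus(N\Lo_RA^+)$, this proves (a) for $N$. The general case follows by taking filtered colimits.
\end{proof}

\begin{examples}
(1) Let $k$ be a field and $A=k[x_1,\dots,x_n,t]/(x_1t,\dots,x_nt)$, with $|x_j|=0$, $|t|=i\geq1$ and $d=0$. Every non-zero component of $A^+$ has flat dimension $n$ over $A^0$. So $\dgPer(A)$ has a bounded t-structure if and only if $i>n$.

(2) Suppose that the commutative noetherian ring $R$ is not semisimple. Then $R/\fm$ is not flat for some maximal ideal $\fm$. The square zero extension $A=R\oplus(R/\fm)[-1]$ satisfies (P1) and (P3), and $\dgPer(A)$ has no bounded t-structure. So among commutative noetherian rings, (P2) is the weakest hypothesis on $A^0$ alone under which Schn\"urer's theorem holds.\blockend
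\end{examples}

\begin{example}\label{ex:central}
Let $R$ be a discrete valuation ring with residue field $k$, and let
\[
A=\begin{pmatrix}R&k\xi\\0&R\end{pmatrix},\qquad|\xi|=1,\qquad d=0.
\]
Here $A^0=R\times R$ is commutative and regular but not central, and $A^1$ is not flat over $A^0$. Let $e_1,e_2$ be the diagonal idempotents. The dg endomorphism algebra of the generator $e_1A[-1]\oplus e_2A$ is the same matrix algebra with $|\xi|=2$. That algebra satisfies (F1) and (F2) over $R$. So $\dgPer(A)$ has a bounded t-structure, and centrality cannot be omitted from Theorem \ref{t:B}.\blockend
\end{example}

\end{document}
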